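\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Non-Reciprocal Optical Effects in Antiferromagnets:\\
Theory of the Three-Ion Mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-ion theory of non-reciprocal optical effects in antiferromagnets
requires spin-orbit coupling and a magnetic site without inversion
symmetry. A microscopic theory that requires neither is developed for
insulators made of interacting ions with arbitrary multiplets. When light
couples to the hopping between ions, the non-reciprocal part of every
linear and nonlinear susceptibility vanishes at second order in the
hopping. At third order it is given in closed form by a sum over
triangles. The error is proved to be of fourth order, up to an activated
thermal term, uniformly in the size of the crystal and for any magnetic
order. We evaluate second harmonic generation and gyrotropic
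birefringence, and show that both occur in a compensated kagome
antiferromagnet without spin-orbit coupling whose ions all lie at centers
of inversion.
\end{abstract}
\maketitle

\section{Introduction}

Light can tell a magnetic state from its time reverse only through those
parts of the susceptibilities that change sign when all moments are
reversed. The resulting effects are called non-reciprocal. In a
ferromagnet they are tied to the net magnetization. An antiferromagnet has
none, and whether the contributions of its sublattices add or cancel
depends on how the spins are placed in the crystal. In Cr$_2$O$_3$ they
add. This compound shows gyrotropic birefringence (GB)
\cite{GB,Krichevtsov}, and its second harmonic generation (SHG) differs
between the two domains \cite{Fiebig}.

Muthukumar, Valent\'\i\ and Gros (MVG) \cite{MVG} explained both
observations by a process on a single ion. An odd ligand field mixes $3d$
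with $4p$ orbitals, and the spin-orbit interaction makes the resulting
dipole amplitude depend on the direction of the spin. The effect is
proportional to the product of these two couplings and vanishes with
either of them. Its size was estimated to an order of magnitude. Muto
{\it et al.} \cite{Muto} extended the ligand-field calculation to the
four-ion unit cell and stressed the twist of the oxygen octahedra. More
recently, Mou and Winter \cite{Mou} wrote SHG as a thermal average of spin
operators, which they compute by diagonalizing small clusters. For
NiI$_2$, whose magnetic ions lie at inversion centers, they find a
time-even term ${\bf S}_i\times{\bf S}_j$ and trace it to ring currents.
For independent electrons there are band theories of GB \cite{Pozo} and of
time-odd SHG \cite{Ahmad}, and non-coplanar order is known to make the dc
transport of metals non-reciprocal without spin-orbit coupling
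\cite{Hayami}.

The work closest to ours concerns the one-band Hubbard model. There,
virtual hopping around a triangle couples the scalar spin chirality to a
static magnetic flux \cite{SenChitra,BBMK}. Under monochromatic light the
third-order chiral term has zero time average \cite{Kitamura,Claassen},
and chirality produces a circular dichroism at fourth order
\cite{Kitamura}. Sur, Udupa and Sen \cite{Sur} showed that a suitable
drive which breaks time reversal induces a staggered chiral interaction
already at third order. These papers derive effective spin Hamiltonians
for spin 1/2 by formal perturbation theory. We take from them the idea of
the triangular loop and the time-dependent canonical transformation.

Here we determine the leading inter-ionic contribution to all
non-reciprocal susceptibilities of a magnetic insulator. The ions may have
any filling and any multiplet structure, they may be inequivalent or
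non-magnetic, and their ligand fields and spin-orbit coupling are kept to
all orders. The result, Eq.~(\ref{main}), gives the full dependence on
frequencies, wave vectors and polarizations. It comes with an error bound
that holds in the thermodynamic limit of the interacting crystal, with no
assumption on the magnetic excitations. We know of no earlier formula of
this generality, and of no such bound for a non-reciprocal susceptibility.
The formula shows that both ingredients of the MVG mechanism can be
dispensed with. That mechanism itself appears as the zeroth-order term of
the same expansion when the ions carry dipoles of their own.

Section II defines the response functions. In section III we state and
derive the loop formula. Section IV applies it to SHG, first without
spin-orbit coupling and then to Cr$_2$O$_3$, and section V applies it to
GB. Section VI collects the conclusions and the limits of the theory. The
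error estimates are proved in the Appendix.

\section{Macroscopic Theory}

All the effects of interest can be read off from one quantity. We put
$\hbar=1$, denote time by $s$, and take the vector potential
\begin{equation}
{\bf A}({\bf r},s)=\sum_{m=0}^{n}\xi_m\,\frac{{\bf E}_m}{i\omega_m}\,
e^{i({\bf k}_m\cdot{\bf r}-\omega_m s)},
\qquad \sum_{m=0}^n\omega_m=0,\qquad \sum_{m=0}^n{\bf k}_m=0 .
\end{equation}
The waves $m=1,\dots,n$ are incident. They have real wave vectors and
${\rm Im}\,\omega_m>0$, so that they vanish in the distant past, when the
crystal is in equilibrium. The wave $m=0$ only serves to pick out the
radiating component of the current. We define
\begin{equation}
\Phi=\hbox{coefficient of }\xi_1\cdots\xi_n\hbox{ in }
\langle\partial H/\partial\xi_0\rangle_{\xi_0=0}.
\label{Phi}
\end{equation}
Since the current is $-\delta H/\delta{\bf A}=\partial_s{\bf P}$, a crystal
of volume $V$ has
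\begin{equation}
\Phi=-\epsilon_0V\,{\bf E}_0\cdot(\epsilon-1){\bf E}_1\quad(n=1),
\qquad
\Phi=-2\epsilon_0V\,{\bf E}_0\cdot\chi:{\bf E}_1{\bf E}_2\quad(n=2).
\label{tensors}
\end{equation}
Let $\bar\Phi$ be the response of the time-reversed crystal to the same
light. The non-reciprocal part is $\Phi^c=(\Phi-\bar\Phi)/2$, and likewise
for $\epsilon^c$ and $\chi^c$. The Faraday effect is $\epsilon^c$ at
${\bf k}=0$, and GB is the part of $\epsilon^c$ linear in ${\bf k}$.
Non-reciprocal electric dipole SHG is $\chi^c$ at ${\bf k}_m=0$ and
$\omega_1=\omega_2$. Its sign is observed by interference with a
reciprocal harmonic \cite{Fiebig}.

Symmetry indicates where to look for a mechanism other than that of MVG.
If an ion lies at an inversion center, inversion reverses the three fields
in $\chi$ and leaves the spin of the ion unchanged. No term of $\chi$ can
then depend on that spin alone. If there is no spin-orbit coupling, only
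invariants under spin rotations can appear, and those formed from one or
two spins are even under time reversal. For orbitally non-degenerate ions,
a mechanism free of both restrictions must therefore involve at least
three ions.

\section{Microscopic Theory}

\subsection{The model and the loop formula}

Consider $N$ ions of finitely many kinds at positions ${\bf R}_i$, with a
fixed minimum spacing and finitely many orbitals each. Let
\begin{equation}
H=H_0+{\cal T}+W,\qquad H_0=\sum_ih_i,\qquad
{\cal T}=\sum_{i\ne j}{\cal T}_{ji},\qquad
{\cal T}_{ji}=c_j^\dagger t_{ji}c_i .
\label{model}
\end{equation}
We make the following assumptions.

(i) The ionic hamiltonian $h_i$ conserves the number of electrons and is
invariant under time reversal $\Theta$. It contains the chemical
potential, the Coulomb interaction, the ligand field and the spin-orbit
coupling. Its lowest level has energy zero, a definite charge and any
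degeneracy. We call its projector $P_i$. All other levels have energy at
least $g>0$.

(ii) The $t_{ji}=t_{ij}^\dagger$ are matrices in orbital and spin space, of
finite range and of norm at most $t$. Each ${\cal T}_{ji}$ is invariant
under $\Theta$. Light multiplies it by the Peierls factor
$\exp(-ie\int_{{\bf R}_i}^{{\bf R}_j}{\bf A}\cdot d{\bf r})$.

(iii) $W$ consists of a bounded number of finite-range terms per ion. Each
conserves the charge of every ion and has norm at most $wt^2/g$, with $w$
arbitrary but fixed. It may contain direct exchange, small anisotropies,
and a time-odd field that selects a domain.

The equilibrium state is $\rho\propto e^{-\beta H}$, and the time-reversed
crystal is obtained by replacing $W$ with $\Theta W\Theta^{-1}$. Couplings
of light within one ion are treated in section III\,C.

An ion enters the result only through its weights for removing and adding
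one electron. If $\Pi_E$ projects on the level $E$ of $h_i$, these are
\begin{equation}
[G_i^-(E)]_{\nu\mu}=P_i\,c^\dagger_{i\mu}\Pi_E\,c_{i\nu}P_i,
\qquad
[G_i^+(E)]_{\nu\mu}=P_i\,c_{i\nu}\Pi_E\,c^\dagger_{i\mu}P_i .
\end{equation}
They are matrices in the spin-orbital indices, with entries that are
operators on the ground multiplet. A {\em loop} is a path
$i\to j\to l\to i$ through three different ions, together with a carrier
and three levels $E_i,E_j,E_l$. The carrier is an electron ($q=-e$) or a
hole ($q=e$). To each loop we assign the energies $U=E_i+E_j$ and
$U'=E_i+E_l$, and the operator
\begin{equation}
L=\begin{cases}
\phantom{-}{\rm Tr}\,[\,t_{il}\,G_l^+\,t_{lj}\,G_j^+\,t_{ji}\,G_i^-\,]
&\hbox{(electron)},\\[2pt]
-{\rm Tr}\,[\,t_{li}\,G_i^+\,t_{ij}\,G_j^-\,t_{jl}\,G_l^-\,]
&\hbox{(hole)},
\end{cases}
\qquad \Lambda={\rm Im}\,\langle L\rangle .
\label{L}
\end{equation}
The trace is over spin-orbital indices, and the average is taken in
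equilibrium. Reversing the path exchanges $U$ with $U'$ and turns $L$ into
$L^\dagger$, so it reverses the sign of $\Lambda$.

The light enters through a function that is the same for all materials.
Define the difference operator
\[
\nabla_\omega\,y(U)=\frac{y(U)-y(U+\omega)}{\omega},
\]
and let $\nabla'_\omega$ act in the same way on $U'$. Let $V_m^j$ be the
integral of ${\bf E}_me^{i{\bf k}_m\cdot{\bf r}}$ along the bond from $i$
to $j$, let $V_m^l$ be that from $i$ to $l$, and let $\phi_m$ be the
magnetic flux of wave $m$ through the oriented triangle. Then
\begin{equation}
F=q^{n+1}\prod_{m=0}^{n}
\Big[V_m^j\,\nabla_{-\omega_m}+V_m^l\,\nabla'_{\omega_m}+i\phi_m\Big]
\frac{1}{UU'} .
\label{F}
\end{equation}

Our main result is the following. {\em Under (i)--(iii) there are
constants $t_0>0$ and $C$, independent of $N$ and $\beta$, such that for
$t<t_0$}
\begin{equation}
\Big|\,\Phi^c-i\sum_{\rm loops}\Lambda F\,\Big|
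\le CN\big(t^4+e^{-\beta g/2}\big).
\label{main}
\end{equation}
{\em The same bound holds for the first derivatives with respect to the
wave vectors.} The constants depend on the $h_i$, the spacing, the ranges,
$w$ and the chosen waves. Each $\Lambda$ is of order $t^3$. Magnetic order
sets in at temperatures of order $t^2/g$, where the exponential in
(\ref{main}) is smaller than any power of $t$.

\subsection{Derivation}

Only terms linear in each amplitude are needed, so we set $\xi_m^2=0$.
Every operator is then a sum of terms $\xi^\alpha e^{-i\Omega_\alpha s}X$,
where $\alpha$ is a subset of $\{0,\dots,n\}$,
$\xi^\alpha=\prod_{m\in\alpha}\xi_m$ and
$\Omega_\alpha=\sum_{m\in\alpha}\omega_m$. The frequency $\Omega_\alpha$
vanishes when $\alpha$ is empty or full. Otherwise it is not real.

We first show that $\Phi$ is unchanged by a transformation
\begin{equation}
H'=e^{Z}He^{-Z}+i(\partial_se^{Z})e^{-Z},\qquad
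\rho'(s)=e^Z\rho(s)e^{-Z},
\label{frame}
\end{equation}
where $Z$ is such a sum and is antihermitian in the absence of light. The
new density matrix obeys $i\partial_s\rho'=[H',\rho']$. With
$Y=(\partial e^Z/\partial\xi_0)e^{-Z}$, differentiation gives
\[
\frac{\partial H'}{\partial\xi_0}
=e^Z\frac{\partial H}{\partial\xi_0}e^{-Z}+[Y,H']+i\partial_sY .
\]
The average of the last two terms is $i\partial_s{\rm Tr}(\rho'Y)$. The
coefficient of $\xi_1\cdots\xi_n$ in ${\rm Tr}(\rho'Y)$ is constant in
time, because the $n+1$ frequencies sum to zero. Hence $H$ and $H'$ give
the same $\Phi$.

We now choose $Z=Z_1+Z_2+Z_3$, with $Z_p$ of order $t^p$ and with $W$
counted as second order. The part of $H'$ of order $p$ is
$[Z_p,H_0]+i\partial_sZ_p+X_p$. Here $X_p$ is built from ${\cal T}$, $W$
and nested commutators with the lower $Z$, so each of its terms acts on a
connected cluster of bounded size. Split these terms into pieces
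$\xi^\alpha e^{-i\Omega_\alpha s}X$ with $[H_0,X]=EX$. The splitting does
not enlarge the cluster or alter the charge transferred to any ion. A
piece is removed by including
\begin{equation}
\frac{\xi^\alpha e^{-i\Omega_\alpha s}X}{E-\Omega_\alpha}
\label{Z}
\end{equation}
in $Z_p$. We do this whenever $E\ne\Omega_\alpha$, that is, unless $E=0$
and $\alpha$ is empty or full. The outcome is
\begin{equation}
H'=H_0+{\cal D}+\xi_0\xi_1\cdots\xi_n\,K+{\cal R}.
\label{normal}
\end{equation}
Here ${\cal D}$ and $K$ are independent of time and of the $\xi_m$. They
are sums of finite-range terms of norm $O(t)$, each commuting with $H_0$.
The remainder ${\cal R}$ is of fourth order. We prove in the Appendix that
\begin{equation}
\Phi=\sum_{b}\langle P_bK_bP_b\rangle'
+O\big(N(t^4+e^{-\beta g/2})\big).
\label{reduce}
\end{equation}
The $K_b$ are the terms of $K$, $P_b$ is the product of the $P_i$ over the
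cluster of $K_b$, and $\langle\cdot\rangle'$ is the Gibbs state of $H'$
without light.

Each $K_b$ comes from a definite list of terms of ${\cal T}$ and $W$. It
contributes to (\ref{reduce}) only if the list contains a hop, through
which the light enters, and restores the charge of every ion. Up to third
order this leaves a hop along a bond and back, and three hops around a
triangle. In particular $W$ drops out. Moreover $K_b$ is the same as in a
system containing only that bond or triangle, where we now compute it.

Write $P=P_b$ and $\Psi=e^{-Z}P=P+\Psi_1+\Psi_2+\dots$ Equations
(\ref{frame}) and (\ref{normal}) give, through third order,
\begin{equation}
(H_0+{\cal T}-i\partial_s)\Psi
=\Psi\,P({\cal D}+\xi_0\cdots\xi_nK)P .
\label{Bloch}
\end{equation}
A single hop changes two charges. Hence $P\Psi_1=0$, and the right side
begins at second order. With
${\cal Q}=(H_0-i\partial_s)^{-1}(1-P)$, projection of (\ref{Bloch}) on
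$1-P$ gives $\Psi_1=-{\cal Q}{\cal T}P$ and
$(1-P)\Psi_2={\cal Q}{\cal T}{\cal Q}{\cal T}P$. Next project on $P$ and
take the coefficient of $\xi_0\cdots\xi_n$, on which $\partial_s$
vanishes. This yields
\begin{equation}
PKP=\hbox{coefficient of }\xi_0\cdots\xi_n\hbox{ in }
\big(-P{\cal T}{\cal Q}{\cal T}P
+P{\cal T}{\cal Q}{\cal T}{\cal Q}{\cal T}P\big).
\label{K}
\end{equation}

Without light, the transformation for the time-reversed crystal is
$\Theta e^Z\Theta^{-1}$. The averages $\langle\cdot\rangle'$ of a
$\Theta$-invariant operator in the two crystals are therefore complex
conjugates. The first term of (\ref{K}) is a linear combination of the
operators $P{\cal T}_{ij}\Pi{\cal T}_{ji}P$, with the Peierls factors
removed and $\Pi$ a spectral projector of $H_0$. Its coefficients are the
same in both crystals. These operators are hermitian and
$\Theta$-invariant, so their averages are real and equal. Thus {\em the
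second-order response is reciprocal}, however strong the spin-orbit
coupling.

In the second term of (\ref{K}) the three hops around a directed triangle
can occur in six orders. In three of them an electron leaves one ion,
visits the other two and returns. In the other three a hole does so. For
the electron the product of hops is
\[
(c_i^\dagger t_{il}c_l)(c_l^\dagger t_{lj}c_j)(c_j^\dagger t_{ji}c_i).
\]
Ion $j$ is not touched after the second hop and must then be back in its
ground multiplet. The intermediate energies are therefore $U$ and $U'$,
and inserting the projectors on the ionic levels gives the first line of
(\ref{L}). For the hole the product is
$(c_l^\dagger t_{li}c_i)(c_j^\dagger t_{jl}c_l)(c_i^\dagger t_{ij}c_j)$.
Bringing the two operators of each ion together is an odd permutation,
which gives the second line. Each $L$ is $\Theta$-invariant, so it
contributes $i\,{\rm Im}\langle L\rangle'$ to $\Phi^c$. Since $L$ is local
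and of order $t^3$, we have $\langle L\rangle'=\langle L\rangle+O(t^4)$.

It remains to find the coefficient of $L$. Each wave is supplied by one of
the three Peierls factors. For the first, second and third hop it brings a
factor
\[
qV_m^j/\omega_m,\qquad
q(V_m^l-V_m^j)/\omega_m+iq\phi_m,\qquad
-qV_m^l/\omega_m .
\]
If the waves in $\alpha$ belong to the first hop and those in $\alpha'$ to
the third, the two resolvents give
$1/[(U-\Omega_\alpha)(U'+\Omega_{\alpha'})]$. A wave on the first hop thus
shifts $U$ by $-\omega_m$, and a wave on the third hop shifts $U'$ by
$\omega_m$. The sum over the three choices is $q$ times the bracket in
(\ref{F}). This completes the derivation of (\ref{main}).

\subsection{Relation to the one-ion mechanism}

Suppose that light also acts within each ion, through a term
$-{\bf d}_i\cdot{\bf E}$ or a higher multipole. Apply the rule (\ref{Z}) to
each ion separately, successively in the number of factors $\xi_m$. After
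$n+1$ steps the ionic hamiltonian is exactly $h_i+\xi_0\cdots\xi_nK_i$,
while ${\cal T}$ and $W$ keep their range and order of magnitude. Treating
them as the remainder, the estimates of the Appendix give
$\Phi=\sum_i\langle P_iK_iP_i\rangle+O(N(t+e^{-\beta g/2}))$. For $n=2$ and
dipole coupling, the analogue of (\ref{Bloch}) gives
\[
P_iK_iP_i=-\sum_{(abc)}P_i\,{\bf d}_i\!\cdot\!{\bf E}_a\,
\frac1{h_i+\omega_a}\,{\bf d}_i\!\cdot\!{\bf E}_b\,
\frac1{h_i-\omega_c}\,{\bf d}_i\!\cdot\!{\bf E}_c\,P_i ,
\]
summed over the permutations of $(012)$. This is the sum over states
\cite{Armstrong} that MVG evaluate to first order in the spin-orbit
coupling and in the odd field. If the orbitals of each ion all have the
same parity, ${\bf d}_i$ vanishes. Equation (\ref{main}) is then the whole
leading term of $\chi^c$.

\section{Second Harmonic Generation}

Take uniform fields with $\omega_1=\omega_2=\omega$ and
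${\bf E}_1={\bf E}_2={\bf E}$. Put ${\bf u}={\bf R}_j-{\bf R}_i$ and
${\bf v}={\bf R}_l-{\bf R}_i$, and write $u={\bf E}\cdot{\bf u}$,
$u_0={\bf E}_0\cdot{\bf u}$, and similarly $v$, $v_0$. Then
\[
F=q^3\,[u_0\nabla_{2\omega}+v_0\nabla'_{-2\omega}]\,
[u\nabla_{-\omega}+v\nabla'_{\omega}]^2\,\frac1{UU'} .
\]
Reversing a loop has the same effect on $F$ as $\omega\to-\omega$. Only
the part of $F$ odd in $\omega$ therefore survives in (\ref{main}), and
the terms with $v_0$ contribute as much as those with $u_0$. We use
\[
\nabla_a\frac1U=\frac1{U(U+a)},\qquad
\nabla_a\nabla_b\frac1U=\frac{2U+a+b}{U(U+a)(U+b)(U+a+b)} .
\]
The term $u_0u^2$ drops out, because
$\nabla_{2\omega}\nabla_{-\omega}^2U^{-1}
=6/[(U^2-\omega^2)(U^2-4\omega^2)]$ is even. Omitting the error term from
now on, we obtain
\begin{equation}
{\bf E}_0\cdot\chi^c:{\bf E}{\bf E}
=-\frac{i}{\epsilon_0V}\sum_{\rm loops}q^3\Lambda\,u_0v\,(2uf_1+vf_2),
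\label{SHG}
\end{equation}
where $f_1$ and $f_2$ are the parts odd in $\omega$ of
\[
\frac{2U+\omega}{U(U+2\omega)(U^2-\omega^2)\,U'(U'+\omega)}
\qquad\hbox{and}\qquad
\frac{2}{U(U+2\omega)\,U'(U'+\omega)(U'+2\omega)} ,
\]
respectively. For $U=U'$ and $x=\omega/U$,
\[
U^5f_1=-\frac{x(5-2x^2)}{(1-x^2)^2(1-4x^2)},\qquad
U^5f_2=-\frac{2x(5+4x^2)}{(1-x^2)(1-4x^2)^2}.
\]
A loop and its reverse then contribute together
\begin{equation}
q^3\Lambda\,\big[\,2f_1\,uv(u_0-v_0)+f_2\,(u_0v^2-v_0u^2)\,\big]
\label{pair}
\end{equation}
to the sum in (\ref{SHG}). For ${\bf E}_0={\bf E}$ this is
$q^3\Lambda\,uv(u-v)f(x)/U^5$, with
\begin{equation}
f(x)=U^5(2f_1-f_2)=\frac{6x^3(7-4x^2)}{(1-x^2)^2(1-4x^2)^2}.
\label{f}
\end{equation}

The cancellation of the term linear in $x$ is a check. For three equal
polarizations $F$ is symmetric in the three frequencies, and the lowest
odd symmetric polynomial that does not vanish with their sum is
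$\omega_0\omega_1\omega_2$. The same cubic law has been found for band
electrons \cite{Ahmad}.

\subsection{Antiferromagnets without spin-orbit coupling}

Let the hopping be real and independent of spin. Let each $h_i$ be
invariant under spin rotations, with an orbitally non-degenerate ground
term. By the Wigner--Eckart theorem each $G_i^\pm$ has the form
$G^{(0)}+G^{(1)}{\bf S}_i\cdot\boldsymbol\sigma$, and by time reversal the
orbital matrices $G^{(0)}$ and $G^{(1)}$ are real. The only imaginary term
in $\langle L\rangle$ comes from the trace of three Pauli matrices. Every
$\Lambda$ is thus proportional to
$\langle{\bf S}_i\cdot({\bf S}_j\times{\bf S}_l)\rangle$.

The coefficient is simple for identical ions with a half-filled degenerate
shell of maximal spin $S$, on which adding or removing an electron leads
to a single level. The Hubbard model is the case $S=1/2$. Then $U=U'$ and
$G_i^\pm=\frac12(1\mp{\bf S}_i\cdot\boldsymbol\sigma/S)$. Inserting this in
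(\ref{L}) gives
\begin{equation}
\Lambda=\frac qe\,\frac{\tau\kappa}{4},\qquad
\tau={\rm tr}\,(t_{il}t_{lj}t_{ji}),\qquad
\kappa=\frac{\langle{\bf S}_i\cdot({\bf S}_j\times{\bf S}_l)\rangle}{S^3},
\label{chir}
\end{equation}
where tr runs over orbitals only. As a check, a static flux $\phi$ gives
each of the twelve loops of a triangle the energy $Le^{iq\phi}/U^2$. The
resulting current $3e\tau\kappa/U^2$ has, for $S=1/2$, the magnitude known
from Refs.~\cite{SenChitra,BBMK}.

Since $q^3\Lambda$ is the same for both carriers, electrons and holes add
in SHG. Let ${\bf a}^{(1)},{\bf a}^{(2)},{\bf a}^{(3)}$ be the successive
bond vectors of a triangle, taken in the sense used to define $\kappa$.
Their sum is zero. It follows that, when summed over the three starting
points, $uv(u_0-v_0)$ and $v_0u^2-u_0v^2$ both give
$\sum_p({\bf E}_0\cdot{\bf a}^{(p)})({\bf E}\cdot{\bf a}^{(p)})^2$.
Equation (\ref{pair}) therefore yields the whole tensor,
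\begin{equation}
\chi^c_{\mu\nu\sigma}
=-\frac{ie^3}{2\epsilon_0V}\,\frac{f(\omega/U)}{U^5}
\sum_{\rm triangles}\tau\kappa\sum_{p=1}^3
a^{(p)}_\mu a^{(p)}_\nu a^{(p)}_\sigma .
\label{chiral}
\end{equation}
Two triangles related by inversion add if their chiralities are opposite.

This happens in the twelve-sublattice order of the kagome lattice, found
by Domenge {\it et al.} \cite{Domenge} for competing first and second
neighbor exchange. Every site of this lattice is an inversion center. To
describe the order, regard the sites as the midpoints of the bonds of a
triangular lattice. Attach to its vertex with integer coordinates
$(n_1,n_2)$ the vector
${\bf b}=((-1)^{n_1},(-1)^{n_2},(-1)^{n_1+n_2})$. Direct the bonds
counterclockwise around the upward triangles, and hence clockwise around
the downward ones. On the bond from ${\bf b}$ to ${\bf b}'$ place a spin
along ${\bf b}\times{\bf b}'$.

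Successive bonds on a line carry opposite spins, so there is no net
moment. The three vectors at the corners of any triangle satisfy
$|{\bf b}\times{\bf b}'|^2=8$ and
${\bf b}\cdot({\bf b}'\times{\bf b}'')=\pm4$. Taken along the arrows,
every kagome triangle therefore has the classical chirality
$\kappa=4^2/8^{3/2}=1/\sqrt2$. It also has the same three bond vectors, of
length $a$ and at $120^\circ$ to one another. Choose $y$ along one of
them, so that $\sum_p(a^{(p)}_y)^3=3a^3/4$. There are two triangles for
every three ions. For nearest neighbor hopping and a stack of like layers
with $n_0$ ions per volume, we find
\begin{equation}
\chi^c_{yyy}=-\chi^c_{yxx}=-\chi^c_{xyx}=-\chi^c_{xxy}
=-\frac i4\,\frac{n_0e^3a^3}{\epsilon_0}\,
\frac{\tau\kappa}{U^5}\,f(\omega/U).
\label{kagome}
\end{equation}
Quantum and thermal fluctuations enter only through the value of $\kappa$.

This is the in-plane tensor observed in Cr$_2$O$_3$, now in a crystal
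where the one-ion mechanism gives zero. To indicate the scale, take
$n_0=2\times10^{28}$~m$^{-3}$, $a=3$~\AA, $\tau=(0.1~{\rm eV})^3$,
$U=3$~eV, $\omega=0.9$~eV and $\kappa=1/\sqrt2$. Then $f=3.2$ and
(\ref{kagome}) gives $2\times10^{-14}$~m/V, compared with the MVG estimate
of $8.7\times10^{-16}$~m/V for Cr$_2$O$_3$. These parameters are
illustrative and do not describe a particular compound. Since $\kappa$ is
invariant under spin rotations, the signal also survives in a phase with
chiral order and no sublattice magnetization.

\subsection{The case of Cr$_2$O$_3$}

In a collinear magnet the chirality vanishes and $\Lambda$ is generated by
spin-orbit coupling. One magnetic ion per triangle is then enough. We
illustrate this with CrO$_6$ clusters placed on the four Cr sites in
accordance with the space group. For this example we make three further
approximations. The ionic ligand field is cubic, the spin-orbit coupling
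$\lambda{\bf L}\cdot{\bf S}$ is kept to first order, and the spread of the
Cr$^{2+}$ levels is neglected against the charge-transfer energy $U$.

The oxygen ions lie on the cubic axes $X,Y,Z$, at distance $R_+$ on the
positive half-axes and $R_-$ on the negative ones. The trigonal axis is
$(1,1,1)$. We include real two-center hopping along the Cr--O bonds and
the twelve O--O edges.

The oxygen shells are full, so only hole loops starting on Cr occur, and
$G^-=1$ on oxygen. On Cr, $\sum_EG^+(E)=1-\hat n$, where $\hat n$ is the
one-electron density matrix. Hence
$\Lambda={\rm Im}\,{\rm Tr}\,(\langle\hat n\rangle M)$ with the real matrix
$M=t_{ij}t_{jl}t_{li}$. The operator ${\bf L}$ connects $^4A_2$ only to
$^4T_2$, at energy $10Dq$. The first-order change of the density matrix,
summed over spin, is therefore
\[
\delta n=-\frac{\lambda}{10Dq}\,\langle{\bf S}\rangle\cdot
(P_e\,{\bf l}\,P_{t_2}+P_{t_2}\,{\bf l}\,P_e),
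\]
where ${\bf l}$ is the one-electron orbital momentum and $P_e$, $P_{t_2}$
project on the two sets of $d$ orbitals.

Consider the triangle with oxygen ions on $+X$ and $+Y$. The reflection
$Z\to-Z$ commutes with $M$, so only $l_Z$ contributes. Its only element
between the two sets is $\langle1|l_Z|2\rangle=2i$, where $1=d_{XY}$ and
$2=d_{X^2-Y^2}$. This gives
$\Lambda=-4(\lambda/10Dq)\,\tau\langle S_Z\rangle$, where now
$\tau=(M_{21}-M_{12})/2$. For equal bond lengths $\tau$ is the product of a
$pd\sigma$, a $pd\pi$ and an O--O amplitude. Cubic rotations give the other
triangles. With oxygen ions on $\sigma X$ and $\sigma'Y$
($\sigma,\sigma'=\pm$),
\[
\Lambda=-\frac{4\lambda}{10Dq}\,\sigma\sigma'\,
\tau_{\sigma\sigma'}\langle S_Z\rangle ,
\]
where $\tau_{\sigma\sigma'}=\tau_{\sigma'\sigma}$ is $\tau$ for the bond
lengths $R_\sigma$ and $R_{\sigma'}$.

For these triangles $u=\sigma R_\sigma E_X$ and $v=\sigma'R_{\sigma'}E_Y$.
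The four of them together give
\[
\sum\Lambda\,uv(u-v)=-\frac{4\lambda}{10Dq}\,\zeta\,
\langle S_Z\rangle\,E_XE_Y(E_X-E_Y),\qquad
\zeta=\sum_{\sigma\sigma'}\sigma\,\tau_{\sigma\sigma'}R_\sigma^2R_{\sigma'},
\]
and the other two planes follow by cyclic permutation. Each cubic
component of $\langle{\bf S}\rangle$ is $\Delta(T)/\sqrt3$, where
$\Delta(T)$ is the ordered spin per ion. Let ${\bf E}$ be the unit vector
along a twofold axis $y$ of the crystal, and write it as
$\cos\vartheta\,(1,1,-2)/\sqrt6+\sin\vartheta\,(1,-1,0)/\sqrt2$. The cyclic
sum of $E_XE_Y(E_X-E_Y)$ is then $\sin3\vartheta/\sqrt2$. The four sites
are related by the twofold rotation and by inversion combined with time
reversal. Both operations preserve $\chi^c_{yyy}$, so the sites contribute
equally, and
\begin{equation}
\chi^c_{yyy}=\frac{4i}{\sqrt6}\,\frac{n_0e^3}{\epsilon_0}\,
\frac{\lambda}{10Dq}\,\frac{\zeta}{U^5}\,\sin3\vartheta\;
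f(\omega/U)\,\Delta(T).
\label{Cr}
\end{equation}

This has the structure found by MVG: a spin-orbit factor, a parity-odd
factor and the order parameter. The place of the $4p$ admixture is taken
by $\zeta$, which vanishes for $R_+=R_-$. The angle $\vartheta$ measures
the twist of the octahedron away from ideal close packing, whose
importance was pointed out in Ref.~\cite{Muto}. Equation (\ref{Cr}) is a
smooth charge-transfer background. It does not contain the crystal-field
resonances at which SHG is measured in Cr$_2$O$_3$. These belong to the
one-ion term of section III\,C and to the fourth and higher orders in $t$.

\section{Gyrotropic Birefringence and the Optical Magnetoelectric Effect}

We turn to one incident wave $(\omega,{\bf k})$. Reversing a loop has the
same effect on $F$ as exchanging ${\bf E}_0$ with ${\bf E}_1$ and
reversing ${\bf k}$. The part $\delta\epsilon^c$ of $\epsilon^c$ that is
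linear in ${\bf k}$ is therefore a symmetric tensor, and we may put
${\bf E}_0={\bf E}_1={\bf E}$.

Since the two wave vectors sum to zero, the origin can be placed at
${\bf R}_i$ for each loop. To first order in ${\bf k}$,
\[
V_1^j=u\,(1+\tfrac i2{\bf k}\cdot{\bf u}),\qquad
V_1^l=v\,(1+\tfrac i2{\bf k}\cdot{\bf v}),\qquad
\phi_0=\phi_1=\tfrac12{\bf B}\cdot({\bf u}\times{\bf v}),
\]
with ${\bf B}={\bf k}\times{\bf E}/\omega$. The $V_0$ follow from the
$V_1$ by reversing ${\bf k}$. In (\ref{F}) the first-order corrections to
the terms $u^2$ and $v^2$ cancel. The terms $uv$ leave
$\frac i2uv\,{\bf k}\cdot({\bf u}-{\bf v})
(\nabla_{-\omega}\nabla'_{-\omega}-\nabla_\omega\nabla'_\omega)$. The flux
multiplies
$u(\nabla_\omega+\nabla_{-\omega})+v(\nabla'_\omega+\nabla'_{-\omega})$.
Applying these operators to $1/UU'$ and using (\ref{tensors}), we find
\begin{align}
{\bf E}\cdot\delta\epsilon^c\,{\bf E}
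=\frac{e^2}{\epsilon_0V}\sum_{\rm loops}\Lambda\,\bigg\{
&{\bf B}\cdot({\bf u}\times{\bf v})
\Big[\frac{u}{(U^2-\omega^2)U'}+\frac{v}{(U'^2-\omega^2)U}\Big]
\nonumber\\
&+\frac{\omega\,(U+U')\,uv\;{\bf k}\cdot({\bf u}-{\bf v})}
{UU'(U^2-\omega^2)(U'^2-\omega^2)}\bigg\}.
\label{GBeq}
\end{align}
The first line is the optical magnetoelectric effect and the second is the
electric quadrupole term. Only relative positions occur, so the result is
independent of the origin. The same numbers $\Lambda$ determine GB and
SHG. Magnetic dipole and quadrupole transitions within an ion, where they
are present, contribute to GB in addition to (\ref{GBeq}).

For the identical half-filled ions of Eq.~(\ref{chir}), electrons and
holes cancel in (\ref{GBeq}). Such a crystal has non-reciprocal SHG at
third order, while its linear non-reciprocal effects begin no earlier than
at fourth order. This is consistent with the fourth-order dichroism of
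Ref.~\cite{Kitamura}.

The cancellation is lifted when the ions are inequivalent. Take the kagome
antiferromagnet with one orbital per ion, and raise the level on one of
its three sublattices by $\delta$. Every site remains an inversion center.
In each triangle let ${\bf R}_1$ be the position of the shifted ion,
measured from the center. Let $\boldsymbol{\cal A}$ be the area vector for
the sense $1\to2\to3$, so that
${\bf u}\times{\bf v}=2\boldsymbol{\cal A}$.

For $|\omega|\ll U$ the first line of (\ref{GBeq}) dominates. We need the
sum of ${\bf u}/(U^2U')+{\bf v}/(UU'^2)$ over the three starting points,
which vanishes for $\delta=0$. For electrons starting at 1, 2 and 3, the
pairs of energies are $(U-\delta,U-\delta)$, $(U,U+\delta)$ and
$(U+\delta,U)$. To first order in $\delta$ the sum is
\[
\frac{\delta}{U^4}\big[-9{\bf R}_1-(2{\bf R}_1-3{\bf R}_2+{\bf R}_3)
-(2{\bf R}_1+{\bf R}_2-3{\bf R}_3)\big]
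=-\frac{15\,\delta}{U^4}\,{\bf R}_1 .
\]
For holes both $\delta$ and $\Lambda$ change sign, so they contribute
equally, as do the reversed loops. Between upward and downward triangles,
taken along the arrows, both ${\bf R}_1$ and $\boldsymbol{\cal A}$ change
sign. All triangles add, and
\begin{equation}
{\bf E}\cdot\delta\epsilon^c\,{\bf E}
=\frac{20\,n_0e^2}{\epsilon_0}\,\frac{\tau\kappa\,\delta}{U^4}\,
({\bf E}\cdot{\bf R}_1)({\bf B}\cdot\boldsymbol{\cal A}).
\label{GBkagome}
\end{equation}
The only intra-ionic coupling in this example is the Zeeman term. With
isotropic exchange it adds nothing at this order in ${\bf k}$, since a
uniform field couples to the conserved total spin. Thus GB, like SHG,
occurs without spin-orbit coupling and without an odd ligand field.

\section{Summary and Conclusions}

We have shown that the leading non-reciprocal response due to hopping in a
magnetic insulator comes from an electron or a hole that travels around a
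triangle. One set of equilibrium averages $\Lambda$ and one explicit
function $F$ determine this response at every order of nonlinearity, with
an error that is bounded uniformly in the volume. For a cluster model of
Cr$_2$O$_3$ the formula gives a term with the structure of the MVG result
and an explicit coefficient. For non-coplanar order it gives SHG and GB
that need neither spin-orbit coupling nor an acentric magnetic site.
Optical domain imaging should therefore be possible in antiferromagnets
that lie outside the one-ion theory, including phases whose only order is
a staggered chirality.

The theory has definite limits. It is an expansion for small $t$ at fixed
complex frequencies. We have not computed the constants $t_0$ and $C$, so
the bound does not certify the accuracy for a given compound. The leading
term should not be used within a bandwidth of its poles when the damping
is small. The magnetic order is an input, as it is for MVG, and phonons
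and long-range Coulomb forces are omitted. The most direct test would be
Eq.~(\ref{kagome}), which predicts a harmonic amplitude that follows the
chirality in temperature and the function (\ref{f}) in frequency.

\section{Appendix}

We prove Eq.~(\ref{reduce}). Below, $C$ denotes constants independent of
$N$, $\beta$ and $t$. The norm of a polynomial in the $\xi_m$ is the sum of
the norms of its coefficients. All terms of $H$, $Z$ and $H'$ are even in
the fermion operators, so they commute with any operator on other ions.

{\em (a) Size of the remainder.} We use the standard counting for local
canonical transformations \cite{local}. The energies $E$ in (\ref{Z})
belong to a finite set, because the clusters have bounded size and there
are finitely many kinds of ions. The denominators are thus bounded away
from zero. Each ion then belongs to a bounded number of terms of $Z$, each
of bounded range and of norm at most $Ct$.

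The commutator of $Z$ with an operator on $\nu$ ions consists of at most
$C\nu$ terms. Each involves a bounded number of additional ions and
carries a factor $Ct$. A $p$-fold commutator of $Z$ with one finite-range
term therefore has range at most $C(p+1)$, and its total norm is at most
$p!\,(Ct)^p$ times that of the term. The factorial is cancelled in
\[
H'=H+\sum_{p\ge1}\frac1{p!}\,({\rm ad}\,Z)^{p-1}
\big([Z,H]+i\partial_sZ\big),
\]
and the series converges geometrically for small $t$. Hence the terms of
${\cal R}$ that involve a given ion have total norm at most $Ct^4$, even
when weighted by an exponential of their range. The same counting gives
$\|e^{-Z}Le^Z-L\|\le Ct\|L\|$, which was used in section III\,B.

{\em (b) Contribution of the remainder.} Apply time-dependent perturbation
theory to (\ref{normal}). At $\xi_0=0$ the light enters only through
${\cal R}$. Thus $\Phi$ is $\langle K\rangle'$, plus the average of the
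coefficient of $\xi_0\cdots\xi_n$ in ${\cal R}$, plus finitely many terms
\[
(-i)^p\!\!\int_{0<s_1<\dots<s_p}\!\! ds_1\cdots ds_p\;
e^{i\sum_r\Omega_{\alpha_r}s_r}
\big\langle[\cdots[{\cal R}_{\alpha_0},{\cal R}_{\alpha_1}(-s_1)],
\dots,{\cal R}_{\alpha_p}(-s_p)]\big\rangle' .
\]
Here $\alpha_0,\dots,\alpha_p$ is a partition of the waves with
$0\in\alpha_0$, and the evolution is that of $H'$ without light. The
second of these three contributions is $O(Nt^4)$ by (a).

For the third we use the Lieb--Robinson bound for exponentially decaying
even interactions \cite{LR}. It states that an even operator $O$ on $\nu$
ions, evolved for a time $s$, differs by at most
$C\nu\|O\|e^{-(r-v_*|s|)/r_*}$ from an operator supported within distance
$r$ of those ions. The constants $C$, $v_*$ and $r_*$ do not depend on $N$.
Fix one term of ${\cal R}_{\alpha_0}$. Up to exponentially small tails, it
fails to commute with only $C(1+s_1)^3$ terms of
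${\cal R}_{\alpha_1}(-s_1)$. The commutator is localized in the same sense,
so the argument can be repeated. The nested commutator is therefore
bounded by $Nt^{4(p+1)}$ times a polynomial in $s_p$. Since
${\rm Im}\,\Omega_{\alpha_r}>0$ for $r\ge1$, the integrals converge, and
\[
\Phi=\langle K\rangle'+O(Nt^4).
\]

{\em (c) Density of excited ions.} Let
$\nu_*=\max_i\langle1-P_i\rangle'$. Take an eigenstate $|\psi\rangle$ of
$h_i$ with definite charge and energy $E\ge g$, and a ground state
$|0\rangle$. Put $O=|0\rangle\langle\psi|$ and
$y=\langle O^\dagger O\rangle'$. We use the energy-entropy inequality
\cite{Sewell}, with $H'$ taken without light,
\[
\beta\,\langle O^\dagger[H',O]\rangle'
\ge y\ln\frac{y}{\langle OO^\dagger\rangle'}\ge y\ln y .
\]
The first step is Jensen's inequality for $e^{-\beta\varepsilon}$, where
$\varepsilon$ is the energy transferred by $O$. The second holds because
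$\|O\|=1$.

We have $[H_0,O]=-EO$ and $\|[{\cal R},O]\|\le Ct^4$. The operator
$[{\cal D},O]$ acts on a bounded number of ions and has norm at most $Ct$.
It lowers $H_0$ by $E$, because ${\cal D}$ commutes with $H_0$. It
therefore annihilates every state in which all those ions are in their
ground multiplets. The Schwarz inequality now gives
\[
\beta^{-1}y\ln y\le-gy+C\sqrt y\,\big(t\sqrt{\nu_*}+t^4\big).
\]
Either $y<e^{-\beta g/2}$, or the left side is at least $-gy/2$, and then
$y\le C(t^2\nu_*+t^8)$. Summing over $\psi$ and maximizing over $i$ gives
$\nu_*\le C(t^2\nu_*+t^8+e^{-\beta g/2})$. For small $t$ it follows that
\[
\nu_*\le C\big(t^8+e^{-\beta g/2}\big).
\]
Each $K_b$ commutes with $H_0$, and hence with $P_b$. Replacing it by
$P_bK_bP_b$ changes its average by at most
$\|K_b\|\langle1-P_b\rangle'\le Ct\nu_*$. Together with (b), this proves
(\ref{reduce}).

{\em (d) Derivatives.} Every term estimated above contains each wave
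exactly once, and the wave vectors sum to zero. Its dependence on them is
through relative positions only. A derivative with respect to a wave
vector inserts one such distance. The exponential decay in (a) and (b)
absorbs this factor, at the cost of one more power of $s_p$ in (b). The
bounds therefore hold for the first derivatives as well.

\begin{thebibliography}{99}

\bibitem{GB} W. F. Brown, Jr., S. Shtrikman and D. Treves, J. Appl. Phys.
{\bf 34}, 1233 (1963); R. M. Hornreich and S. Shtrikman, Phys. Rev.
{\bf 171}, 1065 (1968).

\bibitem{Krichevtsov} B. B. Krichevtsov, V. V. Pavlov, R. V. Pisarev and
V. N. Gridnev, J. Phys.: Condens. Matter {\bf 5}, 8233 (1993).

\bibitem{Fiebig} M. Fiebig, D. Fr\"ohlich, B. B. Krichevtsov and
R. V. Pisarev, Phys. Rev. Lett. {\bf 73}, 2127 (1994).

\bibitem{MVG} V. N. Muthukumar, R. Valent\'\i\ and C. Gros, Phys. Rev.
Lett. {\bf 75}, 2766 (1995); Phys. Rev. B {\bf 54}, 433 (1996),
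arXiv:cond-mat/9602159.

\bibitem{Muto} M. Muto, Y. Tanabe, T. Iizuka-Sakano and E. Hanamura,
Phys. Rev. B {\bf 57}, 9586 (1998).

\bibitem{Mou} B. S. Mou and S. M. Winter, arXiv:2602.02872.

\bibitem{Pozo} \'O. Pozo Oca\~na and I. Souza, arXiv:2211.10183.

\bibitem{Ahmad} S. Ahmad and F. Xue, arXiv:2610.41167.

\bibitem{Hayami} S. Hayami and M. Yatsushiro, arXiv:2207.05857;
arXiv:2207.11420.

\bibitem{SenChitra} D. Sen and R. Chitra, Phys. Rev. B {\bf 51}, 1922
(1995).

\bibitem{BBMK} L. N. Bulaevskii, C. D. Batista, M. V. Mostovoy and
D. I. Khomskii, Phys. Rev. B {\bf 78}, 024402 (2008).

\bibitem{Kitamura} S. Kitamura, T. Oka and H. Aoki, Phys. Rev. B {\bf 96},
014406 (2017), arXiv:1703.04315.

\bibitem{Claassen} M. Claassen, H.-C. Jiang, B. Moritz and
T. P. Devereaux, Nat. Commun. {\bf 8}, 1192 (2017), arXiv:1611.07964.

\bibitem{Sur} S. Sur, A. Udupa and D. Sen, arXiv:2112.11003.

\bibitem{Armstrong} J. A. Armstrong, N. Bloembergen, J. Ducuing and
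P. S. Pershan, Phys. Rev. {\bf 127}, 1918 (1962).

\bibitem{Domenge} J.-C. Domenge, P. Sindzingre, C. Lhuillier and
L. Pierre, Phys. Rev. B {\bf 72}, 024433 (2005).

\bibitem{local} N. Datta, R. Fern\'andez, J. Fr\"ohlich and L. Rey-Bellet,
Helv. Phys. Acta {\bf 69}, 752 (1996); D. Abanin, W. De Roeck, W. W. Ho
and F. Huveneers, Commun. Math. Phys. {\bf 354}, 809 (2017).

\bibitem{LR} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. {\bf 28},
251 (1972). For fermions see B. Nachtergaele, R. Sims and A. Young,
Contemp. Math. {\bf 717}, 93 (2018), and J.-B. Bru and W. de Siqueira
Pedra, {\it Lieb-Robinson Bounds for Multi-Commutators and Applications to
Response Theory} (Springer, 2017).

\bibitem{Sewell} G. L. Sewell, Commun. Math. Phys. {\bf 55}, 53 (1977).

\end{thebibliography}

\end{document}
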